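\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\def\cX{{\mathcal X}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}

\title{\bf On error exponents of\\ generalized multiplicative Sidon sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An old question of Erd\H{o}s asks whether a subset of $\{1,\dots,n\}$ in which
all products of $r$ distinct elements are different has at most
$\pi(n)+O(n^{1/2+1/(2r)})$ elements. We prove the bound
$\pi(n)+O(n^{1/2+1/(3\lfloor r/2\rfloor)})$. This falls short of the proposed
bound: for even $r$, the excess of our exponent over $1/2$ is $4/3$ times the
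proposed excess. It does, however, determine that excess up to a constant factor.

We deduce this from a result on multiplicative $k$-Sidon sets, in which only the
equation $a_1\cdots a_k=b_1\cdots b_k$ in $2k$ distinct elements is forbidden.
Pach determined their maximum size up to an error of $n^{2/3+o(1)}$. We show that
the true error term is $n^{1/2+\Theta(1/k)}$, for both parities of $k$. The same
estimate follows for the problem of Erd\H{o}s, S\'ark\"ozy and S\'os on sets in
which no product of $2k$ distinct elements is a square.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, and let $\pi(n)$ be the number of primes in $[n]$.
A set of positive integers has {\it distinct $r$-fold products} if no two of its
$r$-element subsets have the same product. Let $P_r(n)$ be the maximum size of
such a subset of $[n]$. The primes show that $P_r(n)\geq \pi(n)$. A classical
theorem of Erd\H{o}s \cite{E38,E69}, one of the earliest applications of extremal
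graph theory, states that
\[P_2(n)=\pi(n)+\Theta\left(\frac{n^{3/4}}{(\log n)^{3/2}}\right).\]
For longer products, Erd\H{o}s raised the following question.

\begin{question}[{see \cite[Problem 425]{Bloom}}]\label{q:Erdos}
Is it true that $P_r(n)\leq \pi(n)+O\big(n^{\frac12+\frac1{2r}}\big)$ for every
$r\geq 2$?
\end{question}

It is convenient to forbid one equation at a time. By a {\it $k$-trade} we mean a
set of $2k$ distinct positive integers which can be labelled
$a_1,\dots,a_k,b_1,\dots,b_k$ so that $a_1\cdots a_k=b_1\cdots b_k$. A set
containing no $k$-trade is a {\it multiplicative $k$-Sidon set}, and $G_k(n)$
denotes the maximum size of such a subset of $[n]$. Let
\[m_k(n)=\begin{cases}\pi(n)&\text{if $k$ is even},\\
\pi(n)+\pi(n/2)&\text{if $k$ is odd}.\end{cases}\]
Pach \cite{Pach} proved that $G_k(n)=m_k(n)+O(n^{2/3+o(1)})$ for every $k\geq 3$.
We are not aware of any $k$ for which the exponent $2/3$ has been lowered. This
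exponent is a natural limit for the usual method, which writes each element as a
product of two factors and looks for cycles in the resulting graph. Indeed, a
product of three primes of size about $n^{1/3}$ cannot be split into two factors
that are both much smaller than $n^{2/3}$.

Our main theorem gives an exponent below $2/3$ for all even $k\geq 6$ and all odd
$k\geq 11$. Throughout, implicit constants may depend on $k$ or $r$, except when
they appear in an exponent.

\begin{theorem}\label{thm:main}
Let $k\geq 2$. Let $h=k/2$ if $k$ is even and $h=\lfloor (k+1)/4\rfloor$ if $k$
is odd. Then
\[G_k(n)\leq m_k(n)+O\left(n^{\frac12+\frac1{3h}}\right).\]
\end{theorem}

The next three subsections describe the consequences of this theorem, the related
earlier work, and the Tur\'an type bound on which the proof rests.

\subsection{Distinct products and the question of Erd\H{o}s}

Suppose that $A$ has distinct $r$-fold products. Then $A$ contains no $r$-trade.
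If $|A|\geq 2r-1$, it contains no $(r-1)$-trade either, since both sides of the
equation could be multiplied by one further element of $A$. So we may apply
Theorem~\ref{thm:main} with $k=2\lfloor r/2\rfloor$.

\begin{corollary}\label{cor:Erdos}
For every $r\geq 2$, we have
$P_r(n)\leq \pi(n)+O\left(n^{\frac12+\frac1{3\lfloor r/2\rfloor}}\right)$.
\end{corollary}

For even $r$ the exponent is $\frac12+\frac2{3r}$, whereas
Question~\ref{q:Erdos} asks for $\frac12+\frac1{2r}$. Thus we do not answer
Question~\ref{q:Erdos} itself. The remaining obstacle is described at the end of
Section~\ref{sec:odd}.

\subsection{Product representations of squares}

Let $F_{2k}(n)$ be the maximum size of a subset of $[n]$ in which no product of
$2k$ distinct elements is a square. Erd\H{o}s, S\'ark\"ozy and S\'os \cite{ESS}
showed that $F_{2k}(n)\sim m_k(n)$ for every $k\geq 2$. The error term has since
been studied in \cite{Gyori,NV-parity,Pach}, among other works. In particular,
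Naor and Verstra\"ete \cite{NV-parity} used bounds for sparse parity check
matrices to obtain error terms whose exponents tend to $1/2$. When all products
of {\it at most} $2k$ elements are required to be non-squares, their exponent is
$1/2+O(1/k)$. We do not know of such a rate when a single length is forbidden.

The product of a $k$-trade is a square, so $F_{2k}(n)\leq G_k(n)$. Hence
Theorem~\ref{thm:main} applies to $F_{2k}(n)$, while upper bounds for squares do
not apply to $G_k(n)$ or $P_r(n)$. In the other direction, the standard
construction (see \cite{ESS,Pach}), used with the graphs of Lazebnik, Ustimenko
and Woldar \cite{LUW}, gives the following.

\begin{proposition}\label{prop:lower}
For every $k\geq 2$, both $P_k(n)-\pi(n)$ and $F_{2k}(n)-m_k(n)$ are
$\Omega\big(n^{\frac12+\frac1{3k-2}}/(\log n)^2\big)$.
\end{proposition}

Together, these bounds determine the rate at which all three error exponents
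approach $1/2$.

\begin{corollary}\label{cor:rate}
There are absolute constants $c,C>0$ such that, for every $k\geq 2$ and all
sufficiently large $n$, each of
\[G_k(n)-m_k(n),\qquad F_{2k}(n)-m_k(n),\qquad P_k(n)-\pi(n)\]
lies between $n^{1/2+c/k}$ and $n^{1/2+C/k}$.
\end{corollary}

\subsection{Trades in tripartite triple systems}

We will write integers as products of three factors. Let $\cX,\cY,\cZ$ be finite
sets. A {\it $k$-trade of triples} consists of two disjoint $k$-element subsets of
$\cX\times\cY\times\cZ$ which have the same multiset of entries in each of the
three coordinates. The main step in our proof is the following asymmetric bound.

\begin{theorem}\label{thm:triples}
Let $k\geq 2$ be even, and let $\cX,\cY,\cZ$ be sets of sizes $X,Y,Z$. If
$E\subseteq \cX\times\cY\times\cZ$ contains no $k$-trade of triples, then
\[|E|\leq 16k^3\left((XYZ)^{\frac12}(YZ)^{\frac1k}+(XYZ)^{\frac{k+1}{2k}}
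+X+Y+Z\right).\]
\end{theorem}

For $X=Y=Z=N$ the bound is $O(N^{3/2+2/k})$. For large $k$ this corresponds to
the bound of Naor and Verstra\"ete \cite{NV-parity} for vectors of weight three
with no linear dependence among at most $2k$ of them. Our application needs more
than a dependence. It must have a prescribed length, all its coefficients must be
$\pm1$, and the three parts may have very different sizes.

The proof pairs up triples with a common entry and then regroups the other four
entries crosswise. This device is known from work on even covers of hypergraphs
of odd uniformity; see \cite{GKM}, and see \cite{HKMMS} for its use together with
edge-coloured graphs. We combine it with an asymmetric Tur\'an bound for even
cycles and with Janzer's method \cite{Janzer} for finding rainbow cycles.

Section~\ref{sec:prelim} collects the tools we need and verifies
Proposition~\ref{prop:lower}. Section~\ref{sec:triples} proves
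Theorem~\ref{thm:triples}. We prove Theorem~\ref{thm:main} for even $k$ in
Section~\ref{sec:even} and for odd $k$ in Section~\ref{sec:odd}.

\section{Preliminaries}\label{sec:prelim}

We use two results from the literature. The first is a slightly weakened form of
a theorem of Naor and Verstra\"ete.

\begin{theorem}[\cite{NV-cycles}]\label{thm:NV}
Let $k\geq 2$. A bipartite graph with parts of sizes $s$ and $t$ and no cycle of
length $2k$ has at most $2k\big((st)^{\frac{k+1}{2k}}+s+t\big)$ edges.
\end{theorem}

\begin{theorem}[\cite{LUW}]\label{thm:LUW}
Let $k\geq 2$. For all large $N$, there is an $N$-vertex graph with
$\Omega(N^{1+2/(3k-2)})$ edges and no cycle of length at most $2k$.
\end{theorem}

Janzer \cite{Janzer} proved that, for even $k\geq 4$, a properly edge-coloured
$N$-vertex graph with no rainbow cycle of length $k$ has $O(N^{1+2/k})$ edges.
We need a version for multigraphs, in which closed walks are enough. We include a
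short proof, which weights walks as in \cite{JS,KLLT}. As usual, a colouring is
{\it proper} if distinct edges with a common endpoint have different colours.

\begin{lemma}\label{lem:rainbow}
Let $k\geq 2$ be even and let $N\geq 1$. Every properly edge-coloured loopless
multigraph with at most $N$ vertices and at least $k^2N^{1+2/k}$ edges has a
closed walk of length $k$ whose edges have $k$ different colours.
\end{lemma}

\begin{proof}
Let $\delta=k^2N^{2/k}$. Repeatedly delete vertices of degree less than $\delta$.
Fewer than $\delta N$ edges are lost, so we are left with a non-empty multigraph
in which every degree $d(v)$ is at least $\delta$. We work in this multigraph.

For each colour $c$, let $Q_c$ be the symmetric matrix whose $(u,v)$ entry is
$(d(u)d(v))^{-1/2}$ if an edge of colour $c$ joins $u$ and $v$, and is $0$
otherwise. Let $Q=\sum_c Q_c$, and let $(f_a)$ be an orthonormal basis of
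eigenvectors of $Q$, with eigenvalues $\lambda_a$. Give a closed walk
$v_0e_1v_1\cdots e_kv_k$, where $v_k=v_0$, the weight $\prod_{i=1}^k 1/d(v_i)$.
The total weight of these walks is
\[W=\operatorname{tr}(Q^k)=\sum_a\lambda_a^k\geq 1,\]
since $k$ is even and $(\sqrt{d(v)})_v$ is an eigenvector with eigenvalue $1$.

Each colour class is a matching, so $D=\sum_c Q_c^2$ is a diagonal matrix. Its
entry at $v$ is the sum of $1/(d(u)d(v))$ over the edges $uv$ at $v$, and is
therefore at most $1/\delta$.

Fix $1\leq i<j\leq k$, and put $s=j-i-1$ and $t=k-2-s$. The walks in which $e_i$
and $e_j$ have the same colour have total weight
\[W_{ij}=\sum_c\operatorname{tr}(Q_cQ^sQ_cQ^t)
=\sum_{a,b}w_{ab}\lambda_a^s\lambda_b^t,
\qquad\text{where}\quad w_{ab}=\sum_c\langle f_a,Q_cf_b\rangle^2.\]
Here $0^0=1$. We have $w_{ab}=w_{ba}\geq 0$ and
$\sum_b w_{ab}=\langle f_a,Df_a\rangle\leq 1/\delta$. Also,
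\[|\lambda_a|^s|\lambda_b|^t+|\lambda_a|^t|\lambda_b|^s
\leq\lambda_a^{k-2}+\lambda_b^{k-2}.\]
Using these facts and then H\"older's inequality, we get
\[W_{ij}\leq\sum_{a,b}w_{ab}\lambda_a^{k-2}
\leq\frac1\delta\sum_a\lambda_a^{k-2}
\leq\frac{N^{2/k}W^{1-2/k}}{\delta}\leq\frac{W}{k^2}.\]
Thus $\sum_{i<j}W_{ij}<W$, and some closed walk repeats no colour.
\end{proof}

For completeness, we also check the lower bound.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $n$ be large, and take a graph given by Theorem~\ref{thm:LUW} whose vertices
are the odd primes up to $\sqrt n$. It has
$\Omega\big(n^{\frac12+\frac1{3k-2}}/(\log n)^2\big)$ edges. Let $A_0$ consist of
the primes in $(\sqrt n,n]$ and the products $qq'$ over all edges $\{q,q'\}$. Let
$A_1$ be obtained from $A_0$ by adding $2p$ for each prime $p\in(\sqrt n,n/2]$.

Let $S\subseteq A_1$ have at most $2k$ elements and a square product. The edges
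represented in $S$ form a graph in which all degrees are even. If there were any
such edges, they would contain a cycle of length at most $2k$, so there are none.
Hence $S$ is a union of pairs $\{p,2p\}$. The exponent of $2$ shows that the
number of these pairs is even.

It follows that no non-empty subset of $A_0$ with at most $2k$ elements has a
square product. This gives $F_{2k}(n)\geq|A_0|$. It also gives
$P_k(n)\geq|A_0|$, because the symmetric difference of two sets with equal
products has a square product. If $k$ is odd, then $4\nmid 2k$, and so
$F_{2k}(n)\geq|A_1|$. Since $\pi(\sqrt n)\leq\sqrt n$, the proposition follows.
\end{proof}

\section{Asymmetric Tur\'an numbers of trades}\label{sec:triples}

In this section we prove Theorem~\ref{thm:triples}. We first pass to a large
subsystem in which the first entry of a triple, together with either other entry,
determines the triple. This is the condition that makes our auxiliary colouring
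proper.

\begin{proof}[Proof of Theorem~\ref{thm:triples}]
We may assume that $E$ is non-empty. Let $R=(XYZ)^{\frac{k+1}{2k}}+Y+Z$.

\medskip
\noindent{\bf Claim 1.} There is a set $E_2\subseteq E$ with
$|E|\leq 8k^2(R+|E_2|)$ such that any two distinct triples of $E_2$ with the same
first entry differ in both of their other entries.

\medskip
\noindent{\it Proof of Claim 1.}
Let $U$ be the set of pairs $(x,y)$ that extend to a triple of $E$. Form a
bipartite graph with parts $U$ and $\cZ$ by joining $(x,y)$ to $z$ whenever
$(x,y,z)\in E$. If this graph had a cycle of length $2k$, then the two perfect
matchings of that cycle would form a $k$-trade of triples. Since $|U|\leq XY$,
Theorem~\ref{thm:NV} gives $|E|\leq 2k(R+|U|)$. Keeping one triple for each pair
in $U$, we obtain $E_1\subseteq E$ with $|E|\leq 2k(R+|E_1|)$.

Now apply the same argument to $E_1$, with the second and third coordinates
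exchanged. We obtain $E_2\subseteq E_1$ with at most one triple for each pair
$(x,z)$ and with $|E_1|\leq 2k(R+|E_2|)$. This set has the required properties.
\hfill$\diamond$

\medskip
We define an edge-coloured multigraph $\Gamma$ on the vertex set $\cY\times\cZ$.
For each unordered pair $\{(x,y,z),(x,y',z')\}$ of distinct triples in $E_2$ with
a common first entry, add an edge of colour $x$ between $(y,z')$ and $(y',z)$.
By Claim 1 we have $y\neq y'$, so $\Gamma$ has no loops.

The colouring is proper. Indeed, an edge of colour $x$ at the vertex $(y,z')$
comes from a triple of the form $(x,y,\cdot)$ and a triple of the form
$(x,\cdot,z')$. By Claim 1, there is at most one triple of each form.

\medskip
\noindent{\bf Claim 2.} $\Gamma$ has fewer than $k^2(YZ)^{1+2/k}$ edges.

\medskip
\noindent{\it Proof of Claim 2.}
Suppose not. By Lemma~\ref{lem:rainbow}, there is a closed walk
$(y_0,z_0),(y_1,z_1),\dots,(y_k,z_k)=(y_0,z_0)$ whose edges have distinct colours
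$x_1,\dots,x_k$. Its $i$th edge comes from the two triples
\[\alpha_i=(x_i,y_{i-1},z_i)\qquad\text{and}\qquad\beta_i=(x_i,y_i,z_{i-1}).\]
These $2k$ triples are distinct, since $\alpha_i\neq\beta_i$ and the $x_i$ are
distinct. As the walk is closed, the sets $\{\alpha_1,\dots,\alpha_k\}$ and
$\{\beta_1,\dots,\beta_k\}$ have the same multiset of entries in each coordinate.
So they form a $k$-trade of triples in $E$, a contradiction.
\hfill$\diamond$

\medskip
Let $t_x$ be the number of triples in $E_2$ with first entry $x$. Then $\Gamma$
has $\sum_x\binom{t_x}{2}$ edges. Every integer $t\geq 0$ satisfies
$t\leq 1+\sqrt{2\binom t2}$. Hence the Cauchy--Schwarz inequality and Claim 2 give
\[|E_2|\leq X+\bigg(2X\sum_{x\in\cX}\binom{t_x}{2}\bigg)^{1/2}
\leq X+2k(XYZ)^{\frac12}(YZ)^{\frac1k}.\]
Substituting this into Claim 1 completes the proof.
\end{proof}

\section{Sidon sets of even order}\label{sec:even}

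Let $n\geq 2$ and $\sqrt n\leq M\leq n$. An integer is {\it $M$-smooth} if all its
prime factors are at most $M$. Every other element of $[n]$ can be written
uniquely as $pu$ with $p>M$ prime, and then $u<n/M$. We treat these two kinds of
elements in separate lemmas, both of which will be used again in
Section~\ref{sec:odd}.

\begin{lemma}\label{lem:smooth}
Let $k\geq 2$ be even. If $S\subseteq[n]$ consists of $M$-smooth integers and
contains no $k$-trade, then
\[|S|=O\left(n^{\frac12+\frac2{3k}}+M(\log n)^3\right).\]
\end{lemma}

\begin{proof}
Write each $a\in S$ as a product of as few factors as possible, all at most $M$.
Any two of the factors have product greater than $M$. Since $M^2\geq n$, there
are at most three factors. Adding factors equal to $1$ if necessary, we fix one
representation
\[a=xyz\qquad\text{with}\qquad M\geq x\geq y\geq z\geq 1.\]
The {\it type} of $a$ is the triple $(X,Y,Z)$ of powers of two such that
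$x\in[X,2X)$, $y\in[Y,2Y)$ and $z\in[Z,2Z)$. There are $O((\log n)^3)$ types, and
each satisfies
\begin{equation}\label{eq:type}
M\geq X\geq Y\geq Z\qquad\text{and}\qquad Y^2Z\leq XYZ\leq n.
\end{equation}

The chosen triples of a given type lie in a product of three sets of sizes
$X,Y,Z$. Distinct chosen triples represent distinct elements of $S$, so a
$k$-trade of triples among them would give a $k$-trade in $S$. By
Theorem~\ref{thm:triples}, the number of elements of type $(X,Y,Z)$ is therefore
\[O\left((XYZ)^{\frac12}(YZ)^{\frac1k}+n^{\frac12+\frac1{2k}}+M\right).\]
Since $\frac1{2k}<\frac2{3k}$, the sum of the last two terms over all types is
within the stated bound.

It remains to sum the first term. For fixed $Y$ and $Z$, the numbers
$(XYZ)^{1/2}$ lie in a geometric progression with ratio $\sqrt2$ and are at most
$\sqrt n$. So their sum is at most $4\sqrt n$. Next,
\[(YZ)^{\frac1k}=(Y^2Z)^{\frac2{3k}}\,(Y/Z)^{-\frac1{3k}}.\]
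By \eqref{eq:type}, we have $Y^2Z=2^i\leq n$ and $Y/Z=2^j$ for some integers
$i,j\geq 0$, and these integers determine $Y$ and $Z$. Hence the sum of the first
term over all types is at most
\[4\sqrt n\sum_{0\leq i\leq\log_2 n}2^{\frac{2i}{3k}}
\sum_{j\geq 0}2^{-\frac j{3k}}=O\left(n^{\frac12+\frac2{3k}}\right).\qedhere\]
\end{proof}

By an {\it $M$-pair} we mean a two-element set $\{pu,pu'\}\subseteq[n]$, where
$p>M$ is prime.

\begin{lemma}\label{lem:pairs}
Let $k\geq 2$ be even. Every family of at least $k^2(n/M)^{1+2/k}$ pairwise
disjoint $M$-pairs has $k$ members whose union is a $k$-trade.
\end{lemma}

\begin{proof}
Form a multigraph on the positive integers up to $n/M$ by adding an edge $uu'$ of
colour $p$ for each pair $\{pu,pu'\}$ in the family. The pairs are disjoint, so
the colouring is proper. By Lemma~\ref{lem:rainbow}, there is a closed walk
$u_0,u_1,\dots,u_k=u_0$ whose edges have distinct colours $p_1,\dots,p_k$. The
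corresponding $k$ pairs are distinct, hence disjoint, and
\[\prod_{i=1}^k(p_iu_{i-1})=\prod_{i=1}^k(p_iu_i).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for even $k$]
Let $A\subseteq[n]$ contain no $k$-trade, and put $M=n^{\frac12+\frac1{2k}}$.
By Lemma~\ref{lem:smooth}, the number of $M$-smooth elements of $A$ is
$O(n^{\frac12+\frac2{3k}})$.

For each prime $p\in(M,n]$, let $t_p$ be the number of multiples of $p$ in $A$.
Then $A$ contains $\sum_p\lfloor t_p/2\rfloor$ pairwise disjoint $M$-pairs. By
Lemma~\ref{lem:pairs},
\[\sum_p\lfloor t_p/2\rfloor<k^2(n/M)^{1+\frac2k}
\leq k^2n^{\frac12+\frac1{2k}}.\]
As $t_p\leq 1+2\lfloor t_p/2\rfloor$, at most $\pi(n)+2k^2n^{\frac12+\frac1{2k}}$
elements of $A$ are not $M$-smooth. Adding the two bounds gives
$|A|\leq\pi(n)+O(n^{\frac12+\frac2{3k}})$, as required.
\end{proof}

\section{Sidon sets of odd order}\label{sec:odd}

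Lemma~\ref{lem:rainbow} only produces closed walks of even length. To find trades
of odd order, we glue two trades of even order along a common element.

\begin{lemma}\label{lem:glue}
If a $j$-trade and a $j'$-trade have exactly one element in common, then their
symmetric difference is a $(j+j'-1)$-trade.
\end{lemma}

\begin{proof}
Let $a$ be the common element, and write the two equations as
\[a\,a_2\cdots a_j=b_1\cdots b_j\qquad\text{and}\qquad
a\,a'_2\cdots a'_{j'}=b'_1\cdots b'_{j'}.\]
Then $a_2\cdots a_j\,b'_1\cdots b'_{j'}=a'_2\cdots a'_{j'}\,b_1\cdots b_j$. Each
side has $j+j'-1$ factors, and all the factors are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for odd $k$]
Let $j=2h=2\lfloor(k+1)/4\rfloor$ and $j'=k+1-j$. Then $j$ and $j'$ are even,
$2\leq j\leq j'$, and $j+j'-1=k$. Put $M=n^{\frac12+\frac1{2j}}$, and note that
\[(n/M)^{1+\frac2{j'}}\leq(n/M)^{1+\frac2j}\leq n^{\frac12+\frac1{2j}}.\]
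By Lemmas~\ref{lem:smooth} and~\ref{lem:pairs}, there is a positive integer
$B=O(n^{\frac12+\frac2{3j}})$ such that the following hold for each
$\ell\in\{j,j'\}$.
\begin{enumerate}
\item[(a)] Every set of $B$ $M$-smooth integers in $[n]$ contains an
$\ell$-trade.
\item[(b)] Every family of $B$ pairwise disjoint $M$-pairs has $\ell$ members
whose union is an $\ell$-trade.
\end{enumerate}
Let $A\subseteq[n]$ contain no $k$-trade.

\medskip
\noindent{\bf Claim 1.} Fewer than $(2j+1)B$ elements of $A$ are $M$-smooth.

\medskip
\noindent{\it Proof of Claim 1.}
Suppose not. Applying (a) repeatedly, we find pairwise disjoint $j$-trades
$T_1,\dots,T_B$ among the $M$-smooth elements of $A$. Select one element from
each. By (a) again, the selected elements contain a $j'$-trade $T'$. Some $T_i$
meets $T'$, and it does so in exactly one element. Lemma~\ref{lem:glue} now gives
a $k$-trade in $A$, a contradiction.\hfill$\diamond$

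\medskip
For each prime $p\in(M,n]$, let $t_p$ be the number of multiples of $p$ in $A$.

\medskip
\noindent{\bf Claim 2.} $\sum_p\lfloor t_p/3\rfloor<(j+1)B$.

\medskip
\noindent{\it Proof of Claim 2.}
Suppose not. Then $A$ contains $(j+1)B$ pairwise disjoint three-element sets of
the form $\{pu,pv,pw\}$, with $p>M$ prime. Call these sets {\it blocks}. In each
block, designate $\{pu,pv\}$ as the {\it first pair} and $\{pu,pw\}$ as the
{\it second pair}.

Applying (b) repeatedly to first pairs, we find $B$ disjoint groups of $j$ blocks
such that the first pairs in the $i$th group form a $j$-trade $T_i$. Select one
block from each group. By (b), the second pairs of some $j'$ selected blocks form
a $j'$-trade $T'$.

Take one of these $j'$ blocks, and suppose that it lies in the $i$th group. It is
the only block that meets both $T_i$ and $T'$, and its two pairs share exactly one
element. So $|T_i\cap T'|=1$, and Lemma~\ref{lem:glue} again gives a $k$-trade in
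$A$, a contradiction.\hfill$\diamond$

\medskip
We have $t_p\leq 2+3\lfloor t_p/3\rfloor$ for every $p$, and $t_p\leq 1$ when
$p>n/2$. Therefore the two claims give
\[|A|\leq(2j+1)B+2\pi(n/2)+\big(\pi(n)-\pi(n/2)\big)+3(j+1)B
=m_k(n)+O\left(n^{\frac12+\frac1{3h}}\right).\]
This finishes the proof of Theorem~\ref{thm:main}.
\end{proof}

We close by noting what a positive answer to Question~\ref{q:Erdos} would
require. Let $E\subseteq[N]^3$ contain no $k$-trade of triples for any $k\leq r$.
Label the three copies of $[N]$ by the first $3N$ primes, and let $n$ be the cube
of the largest label. The products of the triples in $E$, together with the other
primes in $[n]$, have distinct $r$-fold products. Hence
$P_r(n)\geq\pi(n)-3N+|E|$, where $n=N^{3+o(1)}$. The bound proposed by Erd\H{o}s
would thus imply $|E|\leq N^{\frac32+\frac3{2r}+o(1)}$, whereas
Theorem~\ref{thm:triples} gives $O(N^{\frac32+\frac2r})$ for even $r$. By the same
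reduction, any improvement of the exponent in Corollary~\ref{cor:Erdos} for even
$r$ would improve the exponent for this problem on triple systems.

\end{document}
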